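\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\new}{new}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pop}{Pop}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rev}{^{\mathrm{rev}}}

\begin{document}
\title{Operator Precedence and Visibly Pushdown Definability
of Deterministic Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Operator Precedence and Visibly Pushdown Definability}
\institute{}
\maketitle

\begin{abstract}
Operator precedence languages (OPL) and their subfamily of visibly pushdown
languages (VPL) are deterministic context-free languages that keep most closure
and decidability properties of regular languages. Can one tell whether a given
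deterministic language belongs to these families? We settle the question for
both. It is undecidable whether a deterministic pushdown automaton accepts an
OPL, already for real-time one-turn automata over a fixed alphabet. The proof
turns a precedence matrix into a lossy channel. In contrast, it is decidable
whether a deterministic pushdown automaton accepts a VPL. This extends the
regularity test of Stearns and Valiant.
\end{abstract}

\section{Introduction}

Several questions that are undecidable for context-free languages become
decidable for deterministic pushdown automata (DPDA). Two of them matter here.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item S\'enizergues proved that equivalence of DPDA is decidable \cite{Sen01}.
\item Stearns proved that one can decide whether a DPDA accepts a regular
language \cite{Ste67}. Valiant improved the test \cite{Val75}, and it is still
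being generalized; see \cite{GP26} for a recent result.
\end{itemize}
Regularity is the simplest of the \emph{containment problems} studied by Valiant
\cite{Val73,Val75}: given a DPDA, does its language lie in a prescribed
subfamily of the deterministic languages?

Two subfamilies make this question especially attractive. Floyd introduced
\emph{operator precedence languages (OPL)} in 1963 \cite{Flo63}. Their parsing is
directed by a matrix of relations between letters. They form a proper subfamily
of the deterministic languages \cite{Fis69} and strictly include the
\emph{visibly pushdown languages (VPL)} \cite{AM09,CM12}, where each letter by
itself prescribes the stack operation. For a fixed matrix, OPL are closed under
Boolean operations, have a decidable inclusion problem, and are characterized by
a monadic second order logic \cite{CM12,LMPP15}. All these tools become available
for a deterministic language once it is presented as an OPL.

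It is easy to check whether a given \emph{grammar} is an operator precedence
grammar. For the \emph{language} of a DPDA, the containment problems for OPL and
for VPL were both open, to our knowledge. The closest results are all positive.
Knuth decided whether a context-free grammar generates a parenthesis language
\cite{Knu67}. B\'ar\'any, L\"oding, and Serre solved regularity problems for
automata that are already visibly pushdown \cite{BLS06}. Bergstr\"a\ss er and
Ganardi decided whether a deterministic rational relation is synchronous
\cite{BG23}, which is an analogue of the VPL question for multi-tape automata.

Our starting point is the study of weighted operator precedence automata (OPA) by
Droste, D\"uck, Mandrioli, and Pradella \cite{DDMP17}. Their constructions rest
on the fact that the matrix alone decides when to push, shift, and pop, so that
any two automata over one matrix can be multiplied. They also single out the
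feature that separates OPA from visibly pushdown automata: many pops may happen
while the input head stands still. We use such pops to lose messages from a
channel, and we use the product to exclude all precedence matrices at once.

We obtain the following results.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item It is undecidable whether a DPDA accepts an OPL. This holds whether the
matrix is prescribed or may be chosen freely.
\item No computable function bounds the size of an OPA in terms of the size of an
equivalent DPDA. It is also undecidable whether two OPL have a common matrix.
\item It is decidable whether a DPDA accepts a VPL. The words need not be well
matched. When all letters are internal, this is the regularity problem.
\end{itemize}

Two further ideas are borrowed. The restart mechanism of
Section~\ref{sec:channel} is the one Mayr used for boundedness of lossy machines
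\cite{May03}. The removal of stack segments in Section~\ref{sec:cuts} goes back
to Stearns and Valiant. We prove the versions that we need. Our parser also
resembles the stateless two-head automata of \cite{IKO10}. Those may reject at a
mismatch, whereas our parser has to continue after every mismatch.

\section{Preliminaries}\label{sec:prelim}

We begin with a small example of the behavior that we will exploit. A parser
pushes the letters $0$ and $1$ on its stack. When it meets a barred letter
$\bar b$, it discards stack letters until it finds $b$, and then cancels $b$
against $\bar b$. Let $x\rev$ be the reversal of $x$. On input $x\rev\bar y$, the
parser searches for $y$ as a scattered subword of $x$. Each of its decisions
depends only on the top of the stack and the next input letter, and a mismatch
causes a loss instead of a rejection.

Such parsers are described by an \emph{OP alphabet} $(\Sigma,M)$. The
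\emph{precedence matrix} $M$ assigns to each ordered pair of letters at most one
of the relations $\lessdot$, $\doteq$, $\gtrdot$. For the end marker $\#$ we put
$\#\lessdot a$ and $a\gtrdot\#$ for all $a\in\Sigma$.

\begin{definition}[\cite{LMPP15}]\normalfont
An \emph{OPA} over $(\Sigma,M)$ has a finite state set $Q$, initial and final
states, and relations
$\delta_{\mathrm{push}},\delta_{\mathrm{shift}}\subseteq Q\times\Sigma\times Q$
and $\delta_{\mathrm{pop}}\subseteq Q^3$. Its stack cells are pairs
$[a,p]\in\Sigma\times Q$. Let $q$ be the current state, $b$ the next input
symbol, and $a$ the letter of the top cell, with $a=\#$ if the stack is empty.
The automaton may enter a state $r$ as follows.
\begin{itemize}
\item If $a\lessdot b$ and $(q,b,r)\in\delta_{\mathrm{push}}$, it reads $b$ and
pushes $[b,q]$.
\item If $a\doteq b$ and $(q,b,r)\in\delta_{\mathrm{shift}}$, it reads $b$ and
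changes the top cell $[a,p]$ to $[b,p]$.
\item If $a\gtrdot b$, the top cell is $[a,p]$, and
$(q,p,r)\in\delta_{\mathrm{pop}}$, it pops without reading.
\end{itemize}
It accepts $w\in\Sigma^+$ if some run on $w\#$ leads from an initial state and the
empty stack to a final state and the empty stack, with only $\#$ unread. The
accepted language is an \emph{OPL over $M$}. A language is an \emph{OPL} if it is
an OPL over some matrix. The empty word is disregarded in this context.
\end{definition}

Every language generated by one of Floyd's grammars is an OPL, and the converse
holds if $\doteq$ has no cycle \cite{LMPP15}. The OPL over a fixed matrix are
closed under union and intersection, by disjoint union and product of automata
\cite{CM12,DDMP17,LMPP15}.

Now let $\Sigma$ be partitioned into \emph{calls}, \emph{internals}, and
\emph{returns}. A \emph{visibly pushdown automaton (VPA)} pushes one symbol at a
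call and does not use its stack at an internal letter. At a return it pops one
symbol, or observes that the stack is empty. It accepts by final state, and its
language is a \emph{VPL}. Every VPA can be determinized \cite{AM09}. Both VPA and
OPA can be effectively converted into DPDA \cite{AM09,LMPP15}, and VPA into OPA
\cite{CM12}.

\begin{theorem}[\cite{Sen01}]\label{thm:sen}
It is decidable whether two DPDA accept the same language.
\end{theorem}

By enumerating all candidate automata, we can therefore semi-decide whether a DPDA
accepts an OPL, and likewise a VPL. This works with or without a prescribed matrix
or partition. The difficulty lies in the negative instances.

\section{OPA and Their Connection to Lossy Channels}\label{sec:channel}

In this section, we prove that the containment problem for OPL is undecidable. We
first derive from the product construction a necessary condition that does not
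mention the matrix.

\begin{lemma}\label{lem:product}
If $L$ is an OPL and $c,d$ are letters, then
$\{w\mid cw\in L\text{ and }dw\in L\}$ is context-free.
\end{lemma}
\begin{proof}
Consider runs of an OPA for $L$ on $cw$ and on $dw$. Call the cell created by the
first move \emph{initial} until it is popped or overwritten, and call all other
cells \emph{ordinary}. We show that the runs can be synchronized so that their
ordinary cells always carry the same letters.

If there is an ordinary cell, both runs see the same top letter and the same input
symbol, so they make the same kind of move. Suppose that there is none and that
the next symbol is $b\neq\#$. A run that is not blocked either pushes $b$, or
overwrites its initial cell with $b$, or pops its initial cell and then pushes
$b$. In each case it now has exactly one ordinary cell, with letter $b$. If the
next symbol is $\#$, only the initial cells remain to be popped.

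A pushdown automaton can thus simulate both runs. It keeps the two states, the two
initial cells, and a guess of the next symbol in its finite control. For each
ordinary cell it stores the common letter and two states.\qed
\end{proof}

\begin{example}
The language $\{c\,0^n1^n2^m\mid n,m\geq1\}\cup\{d\,0^m1^n2^n\mid n,m\geq1\}$ is
deterministic. By Lemma~\ref{lem:product}, it is not an OPL.
\end{example}

Our instances have the same shape $cP\cup dG$. The language $P$ consists of words
$x\rev\bar x$, where $x$ describes a computation. The language $G$ compares the
two halves of a word with a delay of one machine configuration. We choose a matrix
that suits $G$. An OPA over this matrix can accept $P$ as well, provided that the
delay is bounded. The main task is to keep the delay bounded when $x$ contains
errors.

Fix a deterministic Turing machine $\cT$ with a one-way infinite tape. Call a
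nonempty input $e$ \emph{bounded} if $\cT$ visits only finitely many cells on $e$.
We choose $\cT$ so that the set of bounded inputs is $\Sigma^0_1$-complete. For
instance, $\cT$ may simulate a universal machine and visit a new cell after every
simulated step.

Let $\Theta$ consist of the tape symbols and the pairs of a state and a tape
symbol. A \emph{snapshot of width $n$} is a word in $\Theta^n$ containing exactly
one pair. It \emph{overflows} if the next step of $\cT$ moves the head beyond cell
$n$. Otherwise it has at most one \emph{successor}, of the same width. For
$n\geq|e|$, let $I_n$ be the initial snapshot on $e$, padded with blanks to width
$n$. We put
\[
\Delta=(\Theta\cup\{\$,\varepsilon\})\times(\Theta\cup\{\$\})\times\{0,1\}
\enspace.
\]
The components of $a\in\Delta$ are $\old(a)$, $\new(a)$, and the \emph{parity} of
$a$. We extend $\old$ and $\new$ to morphisms, and call $a$ \emph{fresh} if
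$\old(a)=\varepsilon$.

\begin{definition}\normalfont
A \emph{row} is a word $w\in\Delta^+$ whose letters have equal parity and which is
of one of the following kinds.
\begin{itemize}
\item \emph{Start row:} all letters are fresh, and $\new(w)=I_{|e|}\$$.
\item \emph{Step row:} no letter is fresh, $\old(w)=C\$$, and $\new(w)=C'\$$,
where $C'$ is the successor of the snapshot $C$.
\item \emph{Restart row:} exactly the last but one letter is fresh,
$\old(w)=C\$$, and $\new(w)=I_{n+1}\$$, where $C$ is an overflowing snapshot of
width $n\geq|e|$.
\end{itemize}
The set $X_e$ consists of all words $w_0w_1\dots w_m$, $m\geq0$, where $w_0$ is a
start row, the other $w_t$ are step or restart rows, and $w_t$ has parity
$t\bmod 2$.
\end{definition}

Consecutive rows need not fit together. Hence $X_e$ is regular, and a finite
automaton for it can be computed from $e$. Let $\bar\Delta$ be a disjoint copy of
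$\Delta$, and let $\Sigma=\Delta\cup\bar\Delta\cup\{c,d\}$. We define
\begin{align*}
P_e&=\{x\rev\bar x\mid x\in X_e\}\enspace,\\
G&=\{x\rev\bar y\mid x,y\in\Delta^+,\ \old(y)\text{ is a prefix of }\new(x)\}
\enspace,\\
L_e&=cP_e\cup dG\enspace.
\end{align*}
A DPDA for $L_e$ remembers the first letter, pushes $x\rev$, and makes the required
comparison while popping. It is real-time and one-turn, that is, it reads a letter
in every move and never pushes after a pop.

\begin{proposition}\label{prop:unbounded}
If $e$ is not bounded, then $P_e\cap G$ is not context-free, and $L_e$ is not an
OPL.
\end{proposition}
\begin{proof}
Let $x=w_0\dots w_m\in X_e$. Because of the markers $\$$, we have
$x\rev\bar x\in G$ if and only if $\old(w_t)=\new(w_{t-1})$ for $1\leq t\leq m$.
Since $\cT$ is deterministic, these equations determine $w_t$ from $w_{t-1}$.
Since $e$ is not bounded, the computation from every $I_n$ reaches an overflowing
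snapshot. So the equations define one infinite sequence of rows, and their lengths
are unbounded.

The lengths of the words in $P_e\cap G$ are the numbers $2|w_0\dots w_m|$ for this
sequence. They form an infinite set with unbounded gaps, which the pumping lemma
excludes for a context-free language. The second claim follows from
Lemma~\ref{lem:product}.\qed
\end{proof}

For bounded inputs we use the following matrix $M$, which does not depend on $e$.
For $a,b\in\Delta$, we let
\[
\begin{array}{l@{\qquad}l}
a\lessdot b&\text{always},\\
a\lessdot\bar b&\text{if $b$ is fresh},\\
a\doteq\bar b&\text{if $b$ is not fresh, and $\new(a)=\old(b)$ or $a=b$}.
\end{array}
\]
Further, $c\lessdot\sigma$ and $d\lessdot\sigma$ for all $\sigma\in\Sigma$. All
remaining entries are $\gtrdot$. The relation $\doteq$ has no cycle.

Let us follow the parsing of $x\rev\bar x$, where $x=x_1\dots x_n$. First $x\rev$
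is pushed, which leaves $x_1$ on top. Every barred letter is popped right after it
has been read. After this has happened to $\bar x_j$, the stack holds
$x_{k+1},\dots,x_n$ for some $k$. We call the word $x_{k+1}\dots x_j$ the
\emph{channel}. It is empty for $j=0$. Processing $\bar b=\bar x_j$ changes it as
follows.
\begin{quote}
$(\ast)$ Append $b$. If $b$ is not fresh, then delete the shortest prefix that ends
with a letter $a$ such that $a\doteq\bar b$.
\end{quote}
The prefix exists because $b\doteq\bar b$. This is the purpose of the clause $a=b$
in the matrix, and it shows inductively that $k\leq j$. The deleted letters in
front of $a$ are lost through pops.

\begin{lemma}\label{lem:channel}
Suppose that on input $e$ the machine $\cT$ stays within the first $s$ cells, where
$s\geq|e|$. Then, for every $x\in X_e$, the channel never has more than $s+2$
letters.
\end{lemma}
\begin{proof}
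Call a snapshot \emph{safe} if its width is less than $s$, or if it has width $s$
and occurs in the computation from $I_s$. No safe snapshot of width $s$ overflows.
Let $x=w_0\dots w_m$. We prove the following claim by induction on $t$: after the
row $w_t$, either the channel is empty, or it equals $w_t$ and $\new(w_t)=C\$$ for
a safe snapshot $C$.

The claim holds for $t=0$, since $I_{|e|}$ is safe. Let $t>0$. The last letter $b$
of $w_t$ is not fresh, and $a\doteq\bar b$ holds exactly if $\new(a)=\$$. So $b$
deletes the channel up to the first end of a row. If the last letter of $w_{t-1}$
is no longer in the channel at that moment, the channel becomes empty.

Otherwise, the channel was $w_{t-1}$ before the row and is $w_t$ after it. The
non-fresh letters of $w_t$ have then been matched, in order, with letters of
$w_{t-1}$. The two rows differ in parity, so none of these matches used the clause
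$a=b$. Write $\new(w_{t-1})=C\$$ and $\old(w_t)=D\$$. It follows that $D$ is a
scattered subword of the safe snapshot $C$.

If $|D|=s$, then $D=C$. Thus $D$ does not overflow, $w_t$ is a step row, and the
successor of $D$ is safe. If $|D|<s$, then the snapshot written by $w_t$ has width
less than $s$ or equals $I_s$, so it is safe too. This proves the claim.

During the start row and at the end of each row, the channel has at most $s+1$
letters. By $(\ast)$, only a fresh letter can lengthen it, and each later row has at
most one such letter.\qed
\end{proof}

\begin{proposition}\label{prop:bounded}
The language $G$ is an OPL over $M$. If $e$ is bounded, then so are $P_e$ and $L_e$.
\end{proposition}
\begin{proof}
An OPA can guess the next input symbol in its state and verify the guess later. A
push saves this state in the new cell. When the cell is popped, the automaton
therefore learns which letter was originally pushed, even after a shift. Both
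automata below use this device, and both check that the input has the form
$x\rev\bar y$ with $x,y\in\Delta^+$.

The automaton for $G$ reads a non-fresh letter $\bar b$ only by a shift. At the pop
that follows, it checks that the overwritten letter $a$ satisfies
$\new(a)=\old(b)$. It pops a cell of $x$ that has not been overwritten only if the
next symbol is $\#$. So it accepts exactly if the non-fresh letters of $y$ agree in
this sense with $x_1,x_2,\dots$, one by one. This is the definition of $G$.

Let $s$ be as in Lemma~\ref{lem:channel}. The automaton for $P_e$ checks that
$y\in X_e$ and keeps a queue of at most $s+3$ letters in its state. On reading
$\bar b$, it appends $b$ to the queue. On popping a cell whose original letter is
$a\in\Delta$, it checks that the queue begins with $a$ and removes this letter. The
queue must be empty at the end. The cells of $x$ are popped in the order
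$x_1,\dots,x_n$, so acceptance implies $x=y$.

Conversely, let $x=y\in X_e$. By $(\ast)$, the cell of $x_i$ is popped only after
$\bar x_i$ has been read, so all checks succeed. Right after a barred letter is
read, the queue consists of the new channel and at most one further letter. By
Lemma~\ref{lem:channel}, its capacity suffices.

A leading $c$ or $d$ merely stays at the bottom of the stack until the end. So the
same constructions work for $cP_e$ and $dG$, and we take the union.\qed
\end{proof}

Combining the two propositions gives our first main result.

\begin{theorem}\label{thm:opl}
It is undecidable, and $\Sigma^0_1$-complete, whether a given DPDA accepts an OPL.
This holds already for real-time one-turn DPDA over a fixed alphabet. It also holds
if we ask for an OPL over the fixed matrix $M$.
\end{theorem}
\begin{proof}
If $e$ is bounded, then $L_e$ is an OPL over $M$ by Proposition~\ref{prop:bounded}.
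Otherwise it is not an OPL over any matrix, by Proposition~\ref{prop:unbounded}.
Membership in $\Sigma^0_1$ follows from Theorem~\ref{thm:sen}.\qed
\end{proof}

Since $M$ has no $\doteq$-cycle, the problem is equally undecidable if OPL are
defined by Floyd's grammars.

\begin{corollary}
\begin{enumerate}[(a)]
\item There is no computable function $f$ such that every OPL accepted by a DPDA of
size $n$ has an OPA with at most $f(n)$ states.
\item It is undecidable whether a given VPA accepts an OPL over $M$.
\item It is undecidable whether the languages of two given OPA are OPL over a
common matrix.
\end{enumerate}
\end{corollary}
\begin{proof}
With such an $f$, finitely many equivalence tests would decide the problem of
Theorem~\ref{thm:opl}. For (b) and (c), note that $P_e$ is effectively a VPL, with
calls $\Delta$ and returns $\bar\Delta$, and that $G$ is an OPL over $M$. If $e$ is
bounded, then $P_e$ is an OPL over $M$ too. Otherwise $P_e\cap G$ is not
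context-free, so $P_e$ and $G$ have no common matrix.\qed
\end{proof}

\section{Stack Segments of Deterministic Automata}\label{sec:cuts}

In this section, we prepare the test for VPL. We examine which parts of the stack of
a DPDA affect its language, and which pops can uncover an unbounded amount of
information.

Fix a DPDA $\cA$. A configuration is written $q\gamma$, with state $q$ and with the
top of the stack $\gamma$ on the left. A \emph{head} is a pair $qZ$ of a state and a
stack symbol. We use the standard effective normal form in which
$\varepsilon$-moves only pop (cf.\ \cite{Har78,Val75}). Thus each head is of one of
two kinds. A \emph{silent} head has a single move, which pops without reading. A
\emph{stable} head has exactly one move for each input letter, which replaces $Z$ by
at most two symbols. The initial stack has one symbol and never becomes empty. Some
stable heads are final. A word is in $L(q\gamma)$ if reading it from $q\gamma$, and
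then making all possible silent moves, leads to a final head.

Let $\Pop(q\alpha,p)$ be the set of words read by runs from $q\alpha$ to the empty
stack and state $p$. Let $\Ex(q\alpha)$ be the set of \emph{exits} $p$ for which
this set is nonempty. Splitting a run at the moment when $\gamma$ is uncovered gives
two facts:
\begin{align}
&L(p\gamma)=w^{-1}L(q\alpha\gamma)\text{ for all }w\in\Pop(q\alpha,p)\enspace,
\label{eq:down}\\
&L(q\alpha\gamma)\text{ is determined by $q\alpha$ and }
(L(p\gamma))_{p\in\Ex(q\alpha)}\enspace.\label{eq:up}
\end{align}

A \emph{history} is a finite run from the initial configuration. Its
\emph{language} is that of its last configuration, say $qZ_n\dots Z_1$. For each
\emph{index} $j\in\{1,\dots,n\}$, let $t_j$ be the last time at which the stack has
height $j$, and let $h_j$ be the head at that time. From time $t_j$ on, the symbols
$Z_{j-1}\dots Z_1$ are not consulted. We put $E_j=\Ex(qZ_n\dots Z_j)$.

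\begin{definition}\normalfont
Let $i<j<n$ be indices of a history, and put $\alpha=Z_n\dots Z_j$,
$\beta=Z_{j-1}\dots Z_i$, and $\gamma=Z_{i-1}\dots Z_1$. The pair $(i,j)$ is a
\emph{cut} if $h_i=h_j$, $E_i=E_j$, and the relation
$\theta_\beta=\{(p,p')\mid\varepsilon\in\Pop(p\beta,p')\}$ is idempotent under
composition. The part of the history between $t_i$ and $t_j$ is the \emph{loop} of
the cut. The cut is \emph{harmless} if $L(q\alpha\beta\gamma)=L(q\alpha\gamma)$.
\end{definition}

As $h_i=h_j$, the loop can be executed any number $k\geq0$ of times. This yields
histories ending in $q\alpha\beta^k\gamma$.

\begin{lemma}\label{lem:cut}
\begin{enumerate}[(a)]
\item There is a number $R$, depending only on $\cA$, such that in every history any
$R$ indices below $n$ contain a cut.
\item If a cut is not harmless, then there are infinitely many different languages
$L(q\alpha\beta^k\gamma)$, $k\geq0$.
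\end{enumerate}
\end{lemma}
\begin{proof}
(a) Among sufficiently many indices, many share both $h_j$ and $E_j$. Color a pair of
them by the relation $\theta_\beta$ of the segment between them. Ramsey's theorem
gives a monochromatic triangle. Its color is idempotent, because
$\theta_{\beta\beta'}=\theta_\beta\theta_{\beta'}$.

(b) Suppose that there are only finitely many such languages. Put $E=E_i=E_j$ and
$T_k=(L(p\beta^k\gamma))_{p\in E}$. By \eqref{eq:down}, there are only finitely many
tuples $T_k$. We have $E=\bigcup_{p\in E}\Ex(p\beta)$. So $T_{k+1}$ determines $T_k$
by \eqref{eq:down}, and $T_k$ determines $T_{k+1}$ by \eqref{eq:up}, both through
maps independent of $k$. Hence there is an $m\geq1$ with $T_{k+m}=T_k$ for all
$k\geq0$.

Let $p\in E$, let $z$ be a word, and let $k>|z|$ be a multiple of $m$. Consider the
run on $z$ from $p\beta^k$, including the final silent moves. If it does not empty
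the stack, then $L(p\beta^k\gamma)$ and $L(p\beta^{k+1}\gamma)$ agree on $z$.
Otherwise it removes some copy of $\beta$ without reading, say from state $p_1$ to
state $p_2$. Since $\theta_\beta$ is an idempotent partial function,
$(p_2,p_2)\in\theta_\beta$. An additional copy of $\beta$ inserted at this point is
therefore removed without any effect, and the two languages again agree on $z$.

By periodicity, $L(p\gamma)$ and $L(p\beta\gamma)$ agree on $z$. Thus $T_0=T_1$, and
the cut is harmless by \eqref{eq:up}.\qed
\end{proof}

\begin{definition}\normalfont
For a head $h$ that occurs in a history, let $\Gamma_h$ be the set of all $\gamma$
such that $h\gamma$ is reachable. For $p\in\Ex(h)$, the pair $(h,p)$ is \emph{tame}
if $\{L(p\gamma)\mid\gamma\in\Gamma_h\}$ is finite, and \emph{wild} otherwise. The
\emph{type} of $\gamma\in\Gamma_h$ is the tuple
\[
\tau_h(\gamma)=\big(L(p\gamma)\big)_{(h,p)\text{ tame}}\enspace.
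\]
\end{definition}

There are finitely many types. Droste et al.\ attach the weight of a pop to the
matching push \cite{DDMP17}. In a similar way, we will attach to each stack cell the
outcomes of all its tame pops. The next lemma shows that these can be computed when
the cell is written.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[(a)]
\item Suppose that $h$ occurs in a history and that $\cA$ has a run from $h$ to
$h'\beta$, where $h'$ is a head. If $(h',p')$ is tame and $p\in\Ex(p'\beta)$, then
$(h,p)$ is tame. Moreover, for $\gamma\in\Gamma_h$, the type
$\tau_{h'}(\beta\gamma)$ is determined by $h$, $h'$, $\beta$, and $\tau_h(\gamma)$.
\item Given $\cA$, $h$, and $p$, it is semi-decidable whether $(h,p)$ is wild.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $w\in\Pop(p'\beta,p)$. For $\gamma\in\Gamma_h$ we have
$\beta\gamma\in\Gamma_{h'}$ and $L(p\gamma)=w^{-1}L(p'\beta\gamma)$. So $(h,p)$ is
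tame. The second claim now follows from \eqref{eq:up}.

(b) Consider the histories that visit some configuration $h\gamma$ and end in
$p\gamma$ at the first later moment at which $\gamma$ is uncovered. Their languages
are exactly the $L(p\gamma)$ with $\gamma\in\Gamma_h$. The loop of any cut lies
before the visit to $h\gamma$, so removing or repeating it gives a history of the
same kind.

If one of these histories has a cut that is not harmless, then $(h,p)$ is wild by
Lemma~\ref{lem:cut}(b). Otherwise we can remove loops, without changing the
language, until the final stack has at most $R$ symbols. Then $(h,p)$ is tame. A cut
that is not harmless is witnessed by a history and a word, so we can search for
one.\qed
\end{proof}

\section{Characterization of Visibly Pushdown Languages}\label{sec:vpl}

We now fix a partition of the input alphabet. The \emph{height} $\hgt(w)$ of a word
is its number of calls minus its number of returns. We show that $L(\cA)$ is a VPL
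exactly if the following conditions hold.
\begin{enumerate}[(A)]
\item For every wild pair $(h,p)$, the heights of the words in $\Pop(h,p)$ are
bounded from above, and the heights of their prefixes are bounded from below.
\item Every cut whose loop reads a word of height $0$ is harmless.
\end{enumerate}
Intuitively, (A) says that when $\cA$ retrieves information from its stack, a VPA has
neither buried nor discarded that information. Condition (B) says that $\cA$ does not
accumulate information while the stack of a VPA stays at the same height.

\begin{example}
Consider the usual counting DPDA for $\{a^nb^{2n}\mid n\geq1\}$. It violates (A) if
$a$ is a call and $b$ a return. It violates (B) if both letters are internal.
\end{example}

\begin{proposition}\label{prop:necessary}
If $L(\cA)$ is a VPL, then {\normalfont(A)} and {\normalfont(B)} hold.
\end{proposition}
\begin{proof}
Let $\cB$ be a complete deterministic VPA for $L(\cA)$ with $N$ states. After a word
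$v$, the length of its stack is the largest height of a suffix of $v$.

For (B), let the history read $u_1xu_2$, where the loop reads $x$ and $\hgt(x)=0$.
After $u_1x^k$, the stack of $\cB$ has length at most $|u_1|+|x|$. So there are
finitely many languages $(u_1x^ku_2)^{-1}L(\cA)=L(q\alpha\beta^k\gamma)$, and the cut
is harmless by Lemma~\ref{lem:cut}(b).

For (A), let $(h,p)$ be wild. Choose histories with inputs $u_0,\dots,u_N$ that end
in $h\gamma_0,\dots,h\gamma_N$, such that the languages $L(p\gamma_i)$ are pairwise
different. Choose $m$ such that all $|u_i|\leq m$ and any two of these languages
differ on a word of length at most $m$. Let $w\in\Pop(h,p)$. Then
$(u_iw)^{-1}L(\cA)=L(p\gamma_i)$.

Suppose that $w$ has a prefix of height $-m$, and let $w_1$ be the shortest one. The
stack of $\cB$ is empty after each $u_iw_1$. Two of these words lead to the same
state, so two of the languages coincide, a contradiction.

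Suppose that $\hgt(w)>m$. Write $w=w_1w_2$, where $w_1$ is a prefix of least height.
For $|z|\leq m$, no prefix of $w_2z$ has negative height. While reading $w_2z$, the
automaton $\cB$ therefore never consults the stack left by $u_iw_1$. Two of the words
$u_iw_1$ lead to the same state, so two of the languages agree on all words of length
at most $m$. This is again a contradiction.\qed
\end{proof}

For the converse we need two notions. The \emph{offset} $o_j$ of an index $j$ of a
history is the height of the word read after time $t_j$; in particular $o_n=0$. The
index $j$ is \emph{live} if $(h_j,p)$ is wild for some $p\in E_j$.

\begin{lemma}\label{lem:live}
If $j<n$ is live, then so is $j+1$. If {\normalfont(A)} holds, then there is a
$K\geq1$ such that, in every history, each live index $j$ satisfies $o_j\geq-K$ and,
if $j<n$, also $|o_j-o_{j+1}|\leq K$.
\end{lemma}
\begin{proof}
Let $(h_j,p)$ be wild with $p\in E_j$. If $j<n$, there is a $p'\in E_{j+1}$ with
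$p\in\Ex(p'Z_j)$. Since $\cA$ runs from $h_j$ to $h_{j+1}Z_j$, the pair $(h_{j+1},p')$
is wild by Lemma~\ref{lem:tame}(a).

The word read after $t_j$ is a prefix of a word in $\Pop(h_j,p)$. So is the word $v$
read between $t_j$ and $t_{j+1}$. Thus (A) bounds $o_j$ and $\hgt(v)=o_j-o_{j+1}$
from below. Moreover, $\Pop(h_{j+1}Z_j,p)$ is nonempty, and its shortest words have
a length bounded in terms of $\cA$. For such a word $v'$ we have
$vv'\in\Pop(h_j,p)$. Hence (A) also bounds $\hgt(v)$ from above.\qed
\end{proof}

\begin{proposition}\label{prop:sufficient}
If {\normalfont(A)} and {\normalfont(B)} hold, then $L(\cA)$ is a VPL.
\end{proposition}
\begin{proof}
We describe a VPA $\cB$. After reading $u$, it represents some history of $\cA$ with
language $u^{-1}L(\cA)$, though in general not the history on $u$. It extends this
history move by move and simplifies it in between, so that the part it needs to see
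stays bounded. We only need $\cB$ to exist, so its finite control may contain the
tables of tame pairs and types.

\smallskip\noindent\textbf{Simplifications.}
Put $\tau_j=\tau_{h_j}(Z_{j-1}\dots Z_1)$. For each head $h$ and each of its types
$\tau$, fix a history ending in $h\gamma$, where $\gamma$ is a shortest stack of type
$\tau$. Enlarge $K$ so that all these $\gamma$ have fewer than $K$ symbols. We use
two operations.
\begin{itemize}
\item \emph{Rebasing} at an index $j$ that is not live replaces the history up to
$t_j$ by the fixed history for $h_j$ and $\tau_j$. All pairs $(h_j,p)$ with
$p\in E_j$ are tame, so the language is preserved by \eqref{eq:up}. By
Lemma~\ref{lem:live}, none of the indices of the new lower part is live.
\item \emph{Cutting} removes the loop of a cut $(i,j)$ with $o_i=o_j$. This deletes
the indices $i,\dots,j-1$ and preserves the language by (B).
\end{itemize}
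Neither operation lengthens the final stack or changes the final head. The surviving
indices keep their offsets and their sets $E_j$, hence their liveness.

\smallskip\noindent\textbf{Representation.}
For each index $j$, the automaton keeps the \emph{record} $(h_j,Z_j,\tau_j)$. An
initial segment of at most $K$ records, none of them live, is marked as
\emph{closed}. The other records are \emph{open}. A final segment of the records,
the \emph{window}, is held in the finite control, along with the offsets of its open
records. The remaining records lie on the stack of $\cB$, in order, one possibly
empty \emph{chunk} per stack symbol.

The automaton can discard its whole stack in the following way. A control bit says
whether the stack contents are valid. A push saves the bit and sets it to valid. A
pop restores the saved bit if the current bit is valid, and otherwise ignores the
popped symbol.

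We maintain three invariants.
\begin{enumerate}[(i)]
\item The open records in the window are live, and at most $R$ of them share an
offset. Their offsets are at most $2K+1$, and at most $2K$ between two input letters.
\item The offsets of consecutive open records differ by at most $K$.
\item The highest record of each valid nonempty chunk is open and has offset at least
$2K+1$.
\end{enumerate}
By (i) and Lemma~\ref{lem:live}, there are finitely many windows. By (ii), (iii), and
$o_n=0$, the window contains either all records or at least three. Initially it
consists of one closed record.

\smallskip\noindent\textbf{Transitions.}
On a letter $a$, the automaton $\cB$ proceeds as follows.
\begin{enumerate}
\item If $a$ is a return, it pops a chunk and, if there is a valid one, attaches it at
the lower end of the window.
\item It performs the move of $\cA$ on $a$, followed by silent moves until the head is
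stable. Reading $a$ adds $\hgt(a)$ to the offsets. After each move, the top record is
open with offset $0$, and its type is computed by Lemma~\ref{lem:tame}(a). Each move
is followed by a cleanup in two steps.
\begin{itemize}
\item If some open record of the window is not live, $\cB$ rebases at the highest such
record. It closes this record and the new ones below it, keeps them all in the window,
and discards its stack.
\item As long as $R$ open records of the window below the top share an offset, $\cB$
cuts between two of them, using Lemma~\ref{lem:cut}(a). The record that takes the
place of index $i$ receives the type $\tau_i$. The types above it are recomputed by
Lemma~\ref{lem:tame}(a).
\end{itemize}
\item If $a$ is a call, it pushes a chunk. This consists of the highest open record of
the window with offset $2K+1$ and all window records below it, with their current
offsets. If there is no such record, the chunk is empty.
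\end{enumerate}
Liveness and cuts inside the window depend on the window only. Step~2 terminates,
because silent moves shorten the stack of $\cA$ and cleanups do not lengthen it. So
the three steps form a single transition of a VPA.

\smallskip\noindent\textbf{Correctness.}
While a valid chunk lies on the stack, the true offsets of its open records change by
the height of the input read since the push. This height is never negative, which
gives (iii). It is $0$ just before the matching return, so Step~1 restores the correct
offsets.

The cleanup establishes the first sentence of (i). The bounds on offsets hold because
a call raises them by one and is followed by Step~3, while the offsets restored in
Step~1 are at most $2K+1$ and are then lowered by one. A closed record stays non-live,
since its head is unchanged and $E_j$ can only shrink when the history is extended.

For (ii), consider open records $j$ and $j+1$ after a cleanup. If $j$ is in the
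window, it is live and Lemma~\ref{lem:live} applies. Otherwise no rebasing took place,
and the window had at least three records before the move. Its lowest record has
therefore not become the top record, and cutting can only have replaced it by a record
with the same offset. So $o_j-o_{j+1}$ is unchanged.

Thus, after reading $u$, the automaton represents a history with language
$u^{-1}L(\cA)$ and a stable final head. It accepts if this head is final, that is, if
$u\in L(\cA)$.\qed
\end{proof}

We can now state our second main result.

\begin{theorem}\label{thm:vpl}
Let $\cA$ be a DPDA in normal form over a partitioned alphabet.
\begin{enumerate}
\item $L(\cA)$ is a VPL if and only if {\normalfont(A)} and {\normalfont(B)} hold.
\item It is decidable whether $L(\cA)$ is a VPL for the given partition, and whether it
is a VPL for some partition. If so, an equivalent VPA can be computed.
\end{enumerate}
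\end{theorem}
\begin{proof}
The first part combines Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.
For the second part we run two searches in parallel. One enumerates all VPA and tests
them for equivalence with $\cA$, using Theorem~\ref{thm:sen}.

The other looks for a violation of (A) or (B). A violation of (B) is witnessed by a
history, a cut, and a word. For (A), we enumerate the wild pairs by
Lemma~\ref{lem:tame}(b). The language $\Pop(h,p)$ and its set of prefixes are
effectively context-free. By Parikh's theorem, their sets of heights are effectively
semilinear, so we can decide whether they are bounded as required.

By the first part, exactly one search succeeds. Finally, an alphabet has only finitely
many partitions.\qed
\end{proof}

The two theorems show an algorithmic difference between visible and hidden structure.
For a VPA, the stack height is governed by a sum over the input letters, and such sums
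can be analyzed on context-free sets of words. For an OPA, it depends on comparisons
between distant letters, and these comparisons can carry out a computation.

\section{Conclusion}

We solved the containment problems for two structured subfamilies of the deterministic
context-free languages. Whether a DPDA accepts an operator precedence language is
undecidable, and whether it accepts a visibly pushdown language is decidable. In
particular, one can decide whether an OPA can be replaced by a VPA, but not whether a
VPA can be replaced by an OPA over a prescribed matrix.

Our test for VPL consists of two semi-decision procedures, and we have not bounded its
complexity. Is there an elementary test, as there is for regularity?

VPL correspond to precedence matrices of a particular form \cite{CM12}. So the problem
with a prescribed matrix is decidable for some matrices and undecidable for others, and
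it would be interesting to locate the boundary. A natural next case is that of matrices
given by Floyd's numerical precedence functions \cite{Flo63}. Our reduction does not
apply to them, since it needs every mismatch to cause a pop.

Finally, both questions can be asked for the weighted automata of \cite{DDMP17}. For
instance, is it decidable whether a weighted OPA over the rationals is equivalent to a
weighted VPA?

\end{document}
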